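# Entropic aging in the single spin flip dynamics of the p-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the aging dynamics of the Ising $p$-spin glass at large $p$, with single spin flip Glauber rates, on times up to one sweep divided by a logarithmic factor. At low temperature the $p$-th power of the overlap averages to $t_w/(t_w+t)$. This law, found by Barrat and Mézard for independent energies and infinite connectivity, thus survives however strongly neighbouring energies are correlated. At higher temperatures the decay exponent changes, and we compute it.

---

A spin glass quenched to low temperature relaxes more and more slowly as it gets older. This aging has been described with droplets [1], mean-field equations [2], and random walks among traps in phase space [3]. Barrat and Mézard [4] showed that it does not require energy barriers. In their model all configurations are connected and have independent energies, and at zero temperature the system slows down because downhill moves become rare. The probability of not moving between times $t_w$ and $t_w+t$ is then $t_w/(t_w+t)$. They asked whether the analysis could be carried over to the $p$-spin model [5] at large $p$, with single spin flips.

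Their model has since been studied at finite temperature [6,7], with observables that decorrelate only partially at each jump [7], and on sparse graphs [8]. It has also been argued to describe multi-spin moves in number partitioning [9]. These works all rely on independent energies. The rigorous aging results for the corresponding spin models concern activated motion on much longer times. They cover the Metropolis dynamics of the random energy model (REM) [10], and the $p$-spin model with rates that ignore the arrival energy [11]. Single flip $p$-spin dynamics has also been simulated in small systems [12], but we know of no derivation of an entropic aging law for it.

We give such a derivation here. It holds in a typical sample, for any relation between $p$ and the number of spins $N$, including the case where $N\to\infty$ first. The difficulty is that the energies seen by the system are correlated with those it has seen before. We control this memory through a bound that holds simultaneously for all the configurations the system can reach.

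The configurations $\sigma\in\{-1,1\}^N$ have centered Gaussian energies with

$$\mathbb E\,H(\sigma)H(\sigma')=Nq^p,\qquad q=1-2d/N, \tag{1}$$

where $d$ is the number of spins on which $\sigma$ and $\sigma'$ differ. We allow $p=\infty$, which denotes the REM; $q^p$ is then $1$ if $\sigma=\sigma'$ and $0$ otherwise. Put

$$\rho=(1-2/N)^p,\qquad a=1-\rho,\qquad L=Na,\qquad b=\beta\sqrt{N(1-\rho^2)} . \tag{2}$$

Thus $\rho$ is the correlation between neighbouring energies. The scale $L$ is of order $\min(p,N)$, and $L\simeq 2p$ for $p\ll N$. The initial configuration is independent of $H$. Spin $i$ flips, producing $\sigma^i$, at the rate

$$W_{\sigma\to\sigma^i}=\frac1L\,\frac1{1+\exp\beta[H(\sigma^i)-H(\sigma)]} , \tag{3}$$

with $\beta=\infty$ allowed. One sweep takes a time $L$, and for the REM the normalization is that of [4].

We shall compute the energy, the statistics of the flips, and the correlation

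$$C(t_w+t,t_w)=\big\langle q(\sigma(t_w),\sigma(t_w+t))^p\big\rangle , \tag{4}$$

where the brackets average over the dynamics in one sample. This is the mean autocorrelation of an independent copy of $H/\sqrt N$. For $p=\infty$ it is the correlation used in [4].

We fix $\theta=t/t_w$ and take any sequence of parameters $(N,p,\beta,t_w)$ such that

$$t_w\to\infty,\qquad \frac{t_w(\log L)^3}{L}\to0,\qquad \frac{\sqrt{2\log t_w}}{b}\to x\in[0,\tfrac12),\qquad a\to\alpha\in[0,1]. \tag{5}$$

The case $\alpha=0$ is $p\ll N$, and $\alpha=1$ includes the REM. Since $b\ge\beta\sqrt L$, every fixed temperature, zero included, gives $x=0$.

*We prove that $C$ converges, in probability with respect to the disorder, to a function $\mathcal C(\theta)$ depending only on $\alpha$ and $x$, and that*

$$\mathcal C(\theta)=\frac1{1+\theta}\qquad\text{for }x=0\text{ and every }\alpha, \tag{6}$$

$$\mathcal C(\theta)=(1+\theta)^{-\tan(\pi x)/(\pi x)}\qquad\text{for }\alpha=0,\ x>0. \tag{7}$$

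*For $0<\alpha<1$ and $x>0$, one has $\mathcal C(\theta)\sim\mathrm{const}\cdot\theta^{-\lambda}$ at large $\theta$, where $\lambda\in(1,1/\alpha)$ solves*

$$\sin[\pi x(1-\alpha\lambda)]=(1-\alpha)\sin\pi x . \tag{8}$$

It helps to look first at the lifetimes. Define

$$u(\sigma)=-\sqrt{\frac{a}{1+\rho}}\,\frac{H(\sigma)}{\sqrt N},\qquad z_i(\sigma)=-\frac{H(\sigma^i)-\rho H(\sigma)}{\sqrt{N(1-\rho^2)}} .$$

At a given $\sigma$ each $z_i$ is a standard Gaussian variable, and we have exactly

$$u(\sigma^i)-u(\sigma)=a(z_i-u),\qquad \beta[H(\sigma)-H(\sigma^i)]=b(z_i-u). \tag{9}$$

Let $\varphi$ be the standard Gaussian density and $R(u)=\int_u^\infty\varphi$. We shall use the classical bounds

$$u\le\varphi(u)/R(u)\le u+1/u\qquad(u>0). \tag{10}$$

If the $z_i$ were drawn afresh at each step, the fraction of downhill moves would be $R(u)$ and the zero temperature lifetime would be $a/R(u)$. At large $u$ each flip would multiply $R$ by $U^a$, with $U$ uniform on $(0,1)$. Such autoregressive descriptions are familiar from adaptive walks in fitness landscapes [13]. They suggest that the depth at time $t_w$ is close to $u_w$, defined by $R(u_w)=1/t_w$, so that $u_w\sim\sqrt{2\log t_w}$. They also suggest that it takes of order $(\log t_w)/a$ flips to get there. This picture only guides the choices below; the proof does not assume it.

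We begin the solution with a static estimate. From now on $c,c'$ denote positive constants, which may change from line to line and depend at most on $x$. All inequalities are meant far enough along the sequence (5).

Let $K\to\infty$ so slowly that $Kt_w(\log L)^3/L\to0$. Let $B$ be the Hamming ball of radius $n=\lceil K(\log L)/a\rceil$ around $\sigma(0)$. Its cardinality is at most $(eN/n)^n\le e^S$, where $S=n\log(eL)$. Let $\Delta(\sigma)$ be the quadratic Wasserstein distance between the empirical distribution of $z_1(\sigma),\dots,z_N(\sigma)$ and the standard Gaussian law. *With probability at least $1-e^{-S}$,*

$$\Delta(\sigma)^2\le\delta^2:=c'K\frac{(\log L)^2}{L}\qquad\text{for all }\sigma\in B. \tag{11}$$

To see this, fix $\sigma$. The covariance matrix $\Sigma$ of the $z_i$ has unit diagonal, and all its other entries equal

$$\chi=\frac{(1-4/N)^p-\rho^2}{1-\rho^2}\le0 .$$

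Its eigenvalues are $1+(N-1)\chi$, once, and $1-\chi$. As $\Sigma$ is nonnegative, the first lies in $[0,1]$ and the others in $[1,1+1/(N-1)]$. Writing $z=\Sigma^{1/2}G$ with $G$ a standard Gaussian vector, we get $\mathbb E|z-G|^2\le2$.

The distance $\Delta$ is an $N^{-1/2}$-Lipschitz function of $z$. For $N$ independent standard Gaussians its mean square is at most $c'(\log\log N)/N$ ([14], Corollary 6.14). Hence $\mathbb E\Delta\le c'\sqrt{(\log\log N)/N}$ in our case too. As a function of $G$, $\Delta$ is $\sqrt{2/N}$-Lipschitz, so Gaussian concentration gives

$$\mathbb P\big(\Delta>\mathbb E\Delta+\sqrt{8S/N}\big)\le e^{-2S}.$$

We sum this over $B$. Since $S/N\le c'K(\log L)^2/L$, and $(\log\log N)/N\le(\log L)^2/L$ because $L\le N$, we obtain (11).

We now fix a sample satisfying (11) and $|u(\sigma(0))|\le u_w/2$. Both conditions hold with probability tending to one. The estimates below are uniform over such samples, and probabilities refer to the dynamics. The condition on $t_w$ in (5) is used through

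$$t_wu_w^2\delta^2\to0,\qquad t_w\,an/L\to0. \tag{12}$$

By Markov's inequality, (11) implies for $\sigma\in B$ and $h>0$ that

$$\frac{\#\{i:z_i>v+h\}}N\le R(v)+\frac{\delta^2}{h^2},\qquad \frac{\#\{i:z_i>v-h\}}N\ge R(v)-\frac{\delta^2}{h^2}. \tag{13}$$

We next turn (11) into information on the rates. Put $\bar u=\max(u,1)$, $y_i=\bar u(z_i-u)$, $k(y)=1/(1+e^{-by/\bar u})$, and

$$Q_\sigma[g]=\frac1{NR(u)}\sum_i k(y_i)g(y_i).$$

By (9), the generator of the dynamics acts on functions of $u$ as

$$\mathcal LF=\frac{R(u)}a\,Q_\sigma\big[F(u+ay/\bar u)-F(u)\big]. \tag{14}$$

For $u\ge1$ the Gaussian counterpart of $Q_\sigma$ is

$$Q^0_u[g]=\frac{\varphi(u)}{uR(u)}\int g(y)\,k(y)\,e^{-y-y^2/2u^2}\,dy ,$$

and its prefactor lies in $[1,2]$.

Fix $A'$ and take $\sigma\in B$ with $1\le u\le u_w+A'/u_w$. In this range $\eta=u^2\delta^2/R(u)$ tends to zero uniformly, by (10) and (12). Moreover $b/u-2\ge c$ because $x<1/2$, so that $k(y)\le\min(1,e^{2y})$. *For every 1-Lipschitz function $g$ with $|g(y)|\le1+|y|$, we have*

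$$|Q_\sigma[g]-Q^0_u[g]|\le c'\eta^{1/6}. \tag{15}$$

Indeed, rescale the optimal coupling in (11) to the variable $y$ and divide it by $R(u)$. This gives a measure $\Pi$ on pairs $(y,y')$ with $\int(y-y')^2d\Pi\le\eta$. Its second marginal has density at most $2e^{-y'}$. The difference in (15) is the $\Pi$-integral of $g(y)k(y)-g(y')k(y')$.

Set $\epsilon=\eta^{1/3}$. The region $|y-y'|>\epsilon$ has mass at most $\epsilon$. There we use $|g(y)k(y)|\le1+y_+$, which bounds the integrand by $2+2y'_++|y-y'|$. By the Cauchy–Schwarz inequality this region contributes at most $c'\sqrt\epsilon$. Elsewhere, since $k$ is nondecreasing, the integrand is bounded by

$$\epsilon\,k(y'+\epsilon)+(1+|y'|)\,[k(y'+\epsilon)-k(y'-\epsilon)].$$

Integrate against $2e^{-y'}dy'$ and shift the variable so that the $\pm\epsilon$ act on the weight instead of on $k$. The result is at most $c'\epsilon\int(3+|y|)e^{-y}k(y)\,dy\le c'\epsilon$. This proves (15).

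A first consequence is a downhill drift. *There is a constant $m\ge1$ such that, for all $\sigma\in B$ with $u\le u_w$,*

$$Q_\sigma[1]\le c',\qquad Q_\sigma[\min(y,m)]\ge c. \tag{16}$$

For $u\ge1$ we have $Q_u^0[1]\le4$, and the relation $k(-y)=e^{-by/u}k(y)$ gives

$$Q_u^0[y]\ge\frac12\int_0^\infty y\,e^{-y-y^2/2}\big[1-e^{-(b/u-2)y}\big]dy\ge c .$$

Truncating $y$ at $m$ costs at most $2e^{-m}$, so (15) gives (16).

For $u<1$ we have $R(1)\le R(u)\le1$, which gives the first bound. By (13), a fraction at least $R(3)-\delta^2$ of the spins have $z_i>2$, hence $y_i>1$ and $k(y_i)\ge1/2$. Every negative $y_i$ satisfies $y_ik(y_i)\ge-1/b$, and $b\to\infty$. The second bound follows.

We can now follow the initial descent. Introduce $Y=u_w(u-u_w)$. By (10), $t_wR(u)=e^{-Y}(1+o(1))$ uniformly for bounded $Y$. Fix $A\ge8$ and put $u_*=u_w-A/u_w$. Let $t_*$ be the first time at which either $u\ge u_*$ or at least $n/2$ flips have occurred. Until then the system stays in $B$.

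Let $F$ be convex and increasing. Put $u^+=u_*+m/u_*$ and $\tilde F(u)=F(\min(u,u^+))$. For $u\le u_*$ we have $u+m/\bar u\le u^+$, and therefore

$$\tilde F(u+ay/\bar u)-\tilde F(u)\ge aF'(u)\min(y,m)/\bar u .$$

With (14) and (16) this gives, before $t_*$,

$$\mathcal L\tilde F\ge c\,R(u)F'(u)/\bar u . \tag{17}$$

We apply Dynkin's formula with two choices of $F$.

The choice $F'=\bar u/R(\bar u)$ gives $\mathcal L\tilde F\ge c$. By (10), $F(u^+)-F(u(\sigma(0)))\le1/R(u^+)+c'u_w$. Hence

$$\langle t_*\rangle\le c'/R(u_*)\le c'e^{-A}t_w . \tag{18}$$

The choice $F'=\bar u$ gives $\mathcal L\tilde F\ge cR(u)$, while the total flip rate is at most $c'R(u)/a$ by (16). The mean number of flips up to $t_*$ is thus at most $c'u_w^2/a\le c'n/K$. With probability tending to one, $t_*$ is therefore reached with $u\ge u_*$ and fewer than $n/2$ flips.

We must also exclude a large overshoot. Since $a\le1$, a flip from $u<u_*$ to $Y>-A/2$ requires $z_i>u_*+2h$, where $h=A/(4au_w)$. By (10), $R(u_*+h)\le R(u_*)e^{-u_*h}$. With (13), the rate of such flips is at most

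$$\frac1a\Big[R(u_*)e^{-A/8a}+\frac{\delta^2}{h^2}\Big]\le R(u_*)e^{-A/8}+u_w^2\delta^2 .$$

We multiply by (18) and use (12). Altogether, outside an event of probability $c'e^{-A/8}+o(1)$,

$$t_*\le e^{-A/2}t_w,\qquad -A\le Y(t_*)\le-A/2, \tag{19}$$

and fewer than $n/2$ flips have occurred by time $t_*$.

After $t_*$ the system is in the scaling regime. We condition on the history up to $t_*$, assumed to satisfy these conditions. Along a subsequence, $t_*/t_w$ and $Y(t_*)$ converge. Let $D$ be $a$ times the number of flips since $t_*$, and change time to

$$\ell=\frac1{t_w}\int_{t_*}^te^{-Y}dt'.$$

In this time the generator multiplies the function $e^{i(\omega_1Y+\omega_2D)}$ by

$$t_we^YR(u)\;Q_\sigma\!\left[\frac{\exp ia(\omega_1yu_w/u+\omega_2)-1}{a}\right].$$

The function in brackets is Lipschitz in $y$ and bounded at $y=0$, uniformly in $a$. By (15) and dominated convergence the multiplier tends to

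$$\Psi(\omega)=\int\nu(dy)\,\frac{e^{i\alpha(\omega_1y+\omega_2)}-1}{\alpha},\qquad \nu(dy)=\frac{e^{-y}\,dy}{1+e^{-y/x}} . \tag{20}$$

The cases $\alpha=0$ and $x=0$ are understood as limits. The convergence is uniform for bounded $\omega$ and for $\sigma\in B$ with $|Y|\le A'$. It remains uniform if $A'\to\infty$ slowly enough. For $x>0$,

$$\int e^{\mu y}\nu(dy)=\frac{\pi x}{\sin\pi x(1-\mu)}\qquad(1-1/x<\mu<1). \tag{21}$$

The mass and first moment of $\nu$ are therefore

$$\nu_0=\frac{\pi x}{\sin\pi x},\qquad \nu_1=\frac{(\pi x)^2\cos\pi x}{\sin^2\pi x}>0 ,$$

and both equal $1$ at $x=0$.

If the system leaves the set $\{\sigma\in B,\ |Y|\le A'\}$, we continue $(Y,D)$ with an independent Lévy process of exponent $\Psi$. For this modified process, $e^{i(\omega_1Y+\omega_2D)-\ell\Psi}$ is a martingale up to a drift that is uniformly $o(1)$ on bounded intervals of $\ell$. The increment over a time $h$ following any bounded stopping time thus has conditional characteristic function $e^{h\Psi}+o(1)$.

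This gives convergence of the finite dimensional laws to those of the Lévy process. It also shows that increments over vanishing intervals after stopping times tend to zero in probability, which gives tightness by Aldous's criterion [15]. The paths therefore converge in the Skorokhod topology. The limit is locally bounded, whereas $A'\to\infty$ and $an\to\infty$. So on any bounded interval of $\ell$, the modification is used with vanishing probability.

The physical time is recovered from $s=(t-t_*)/t_w=\int_0^\ell e^{Y}d\ell'$. In the limit this integral diverges with $\ell$, because $\nu_1>0$. The time change is continuous at such paths, and the time-changed limit has no fixed discontinuities. Hence $(\tau,D)$, with $\tau=e^Y$, converges at fixed values of $s$ to the Markov process given by

$$\begin{aligned}&(\tau,D)\to(\tau e^{\alpha y},D+\alpha)\ \text{ at rate }\ \frac{\nu(dy)}{\alpha\tau}&&(\alpha>0),\\[2pt]&\frac{d\tau}{ds}=\nu_1,\qquad\frac{dD}{ds}=\frac{\nu_0}{\tau}&&(\alpha=0).\end{aligned} \tag{22}$$

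This process is invariant under a common rescaling of $\tau$ and $s$.

It remains to let $A\to\infty$, which by (19) sends both $t_*/t_w$ and the initial value of $\tau$ to zero. For $\alpha=0$ this simply gives $\tau_s=\nu_1s$. For $\alpha>0$ we use the theorem of Bertoin and Yor [16]. It applies to the above time change of any non-arithmetic Lévy process with finite mean $\nu_1>0$. It states that, as $\tau_0\to0$, the law of $\tau_1$ converges to the law defined by

$$\langle f(\tau_1)\rangle=\frac1{\nu_1}\big\langle I^{-1}f(1/I)\big\rangle,\qquad I=\int_0^\infty e^{-(Y_\ell-Y_0)}d\ell . \tag{23}$$

The small time shift $t_*/t_w$ is removed by scaling. Given $\tau_1$, the increment $D_{1+\theta}-D_1$ is distributed as $D_{\theta/\tau_1}$ for the process started at $\tau=1$, and this law is continuous in $\tau_1$. We have thus shown that

$$\Big(\frac1{t_wR(u(\sigma(t_w)))},\ a\times\#\{\text{flips in }(t_w,t_w+t]\}\Big)\ \Longrightarrow\ (\tau_1,\ D_{1+\theta}-D_1), \tag{24}$$

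where the process (22) starts from $\tau=0$.

To obtain the overlap we need the distance $d$ rather than the number of flips. With probability tending to one, at most $n$ flips occur before $t_w+t$. While this is so, the spins that have already flipped do so again at a total rate at most $n/L$. By (12), $a$ times the number of repeated flips tends to zero in probability. Hence $ad$ also converges to $D_{1+\theta}-D_1$.

If $\alpha>0$, then $d$ is tight, and $(1-2d/N)^p\to(1-\alpha)^d$ for each fixed $d$, with $0^0=1$. If $\alpha=0$, then $a\sim2p/N$ and $q^p=e^{-ad(1+o(1))}$. Since $|q^p|\le1$, the correlation converges to

$$\mathcal C(\theta)=\big\langle(1-\alpha)^{\mathcal N}\big\rangle\quad(\alpha>0),\qquad\qquad \mathcal C(\theta)=(1+\theta)^{-\nu_0/\nu_1}\quad(\alpha=0), \tag{25}$$

where $\mathcal N$ is the number of jumps of (22) between the times $1$ and $1+\theta$. For $\alpha=0$, $q^p$ itself converges in probability. The first component of (24) also gives the energy:

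$$\frac{H(\sigma(t_w))}N=-(1+o(1))\sqrt{\frac{2(1+\rho)\log t_w}{L}} , \tag{26}$$

which is $-\sqrt{2(\log t_w)/p}$ to leading order when $p\ll N$.

We now evaluate (25) at $x=0$. For $\alpha=0$ it is already (6). For $\alpha>0$ put $\gamma=1/\alpha$ and $r=1/\tau$. At rate $\gamma r$, the variable $r$ is multiplied by $U^\alpha$, which has the Beta$(\gamma,1)$ law. This process is known from interval splitting, where Gamma laws also appear [17].

Start it with a density proportional to $r^{\gamma-1}e^{-\gamma s_0r}$. Conditionally on all the jump times up to $s$, the density of $r_s$ is then proportional to

$$r^{\gamma-1}e^{-\gamma(s+s_0)r}. \tag{27}$$

This follows by induction on the jumps. An interval of length $h$ without a jump multiplies the conditional density by $e^{-\gamma rh}$. Observing a jump multiplies it by $r$, which raises the Gamma shape from $\gamma$ to $\gamma+1$. The jump itself multiplies $r$ by an independent Beta$(\gamma,1)$ variable, which brings the shape back to $\gamma$.

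The jump intensity given the previous jump times is therefore $\gamma/(s+s_0)$. It is deterministic, so the jumps form a Poisson process. Letting $s_0\to0$ sends $\tau_0$ to zero in probability, and we conclude that

$$\frac1{\tau_1}\ \text{ is Gamma with shape }\frac1\alpha\text{ and mean }1,\qquad \mathcal N\ \text{ is Poisson with mean }\frac{\log(1+\theta)}{\alpha}. \tag{28}$$

Consequently

$$\mathcal C(\theta)=\exp\Big[-\alpha\cdot\frac{\log(1+\theta)}\alpha\Big]=\frac1{1+\theta},$$

which proves (6).

For $\alpha=1$, (28) gives back the large time lifetime distribution of [4] and the log-Poisson statistics of records [18]. For $\alpha<1$, both the lifetime distribution and the probability $(1+\theta)^{-1/\alpha}$ of not moving differ from those of [4]. The correlation does not, because of a cancellation: each flip removes only a fraction $\alpha$ of it, but flips are $1/\alpha$ times more numerous. With independent energies and a partially decorrelating observable only the first effect is present, and Sollich [7] found an exponent smaller than one.

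We turn to $x>0$. For $\alpha=0$, (25) and the values of $\nu_0$ and $\nu_1$ give (7). The ratio $\nu_1/\nu_0$ is the mean energy step found by Bertin [6] in the Barrat–Mézard model at $T/T_g=x$, and the analogous limit of slow decorrelation was studied in [7]. For $\alpha=1$, (22) is the scaling form of that model, whose correlation decays as $1/\theta$ [6].

For $0<\alpha<1$, mark each jump independently with probability $\alpha$. Then $\mathcal C(\theta)$ is the probability that no marked jump occurs between $1$ and $1+\theta$. By scaling,

$$\mathcal C(\theta)=\mathrm{Prob}(\tau_1J>\theta),$$

where $J$ is independent of $\tau_1$ and is the time of the first marked jump starting from $\tau=1$. Conditioning on the first jump gives the equalities in law

$$J=\mathcal E+\zeta e^{\alpha y}J',\qquad I=\mathcal E+e^{-\alpha y}I' . \tag{29}$$

Here $\mathcal E$ is exponential with rate $\nu_0/\alpha$, $y$ has law $\nu/\nu_0$, and $\zeta$ is $1$ with probability $1-\alpha$ and $0$ otherwise. The variables $J'$ and $I'$ are copies of $J$ and $I$, and all terms are independent.

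By (21), the multiplier $M=\zeta e^{\alpha y}$ satisfies $\langle M^\lambda\rangle=1$ exactly when (8) holds. That equation has a unique root in $(0,1/\alpha)$, and the root exceeds $1$ by strict concavity of the sine. Moreover $\langle M^\lambda\log_+M\rangle$ is finite, $\log M$ is non-arithmetic on $\{M>0\}$, and $\mathcal E$ is positive with all moments finite. Under these conditions the Kesten–Goldie theorem ([19], Theorem 4.1) states that $\mathrm{Prob}(J>v)\sim\mathrm{const}\cdot v^{-\lambda}$, with a positive constant.

By Breiman's lemma [20], $\tau_1J$ has the same tail up to the factor $\langle\tau_1^\lambda\rangle$, provided $\tau_1$ has a finite moment of some order larger than $\lambda$. Now (23) gives $\langle\tau_1^\mu\rangle=\langle I^{-1-\mu}\rangle/\nu_1$. Since $\mathcal E$ has a bounded density, (29) gives

$$\langle I^{-1-\mu}\rangle\le\frac{\nu_0}{\alpha\mu}\,\langle e^{\alpha\mu y}\rangle\,\langle I^{-\mu}\rangle\qquad(0<\mu<1/\alpha).$$

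For $\mu<1$ we have $\langle I^{-\mu}\rangle\le\langle\mathcal E^{-\mu}\rangle<\infty$. By iteration, $\langle\tau_1^\mu\rangle$ is finite for every noninteger $\mu\in(0,1/\alpha)$. This completes the proof of (8). In contrast with the case of independent energies, temperature thus changes the decay exponent as soon as neighbouring energies are correlated.

Let us spell out the range of these results. Because (5) allows arbitrary sequences, they are uniform in $N$ and $p$. For instance, given $\theta$ and $\varepsilon>0$, there are constants $t_0$ and $c_0$ such that, at zero temperature and for all $N$ and $p$,

$$\Big|C(t_w+t,t_w)-\frac{t_w}{t_w+t}\Big|<\varepsilon\qquad\text{whenever}\qquad t_0\le t_w\le\frac{c_0L}{(\log L)^3},$$

with probability at least $1-\varepsilon$ for each such $t_w$. This includes the thermodynamic limit at fixed large $p$.

In that limit the dynamical transition is predicted at $1/T_d\simeq\sqrt{2(\log p)/p}$ [21], so that

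$$x\simeq\frac{T}{2T_d}\sqrt{\frac{\log t_w}{\log p}} .$$

For any fixed ratio $T/T_d<1$, the condition $x<1/2$ therefore holds throughout our time window. The exponent in (7) diverges at $x=1/2$, which is where the energy (26) reaches the paramagnetic value $-\beta$.

For the REM the time window is optimal up to logarithms. A zero temperature walk ends in a local minimum after about $\log N$ flips on average [22]. Each flip takes a mean time at most $N$, so the system is frozen after a time of order $N\log N$ at the latest.

We have not treated $x\ge1/2$, nor times of one sweep and longer. On those times the number of unstable spins becomes comparable to the number already flipped, and (11) no longer determines the rates. Connecting the present regime to the mean-field aging of [2] at fixed $p$ remains to be done.
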